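# Optimal Condition Numbers for Coded Distributed Matrix Computations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coded computation lets a master node recover a matrix product from any $k$ of $n$ workers, but decoding can greatly amplify round-off errors. The best known guarantee on the worst case condition number is $O(n^{s+5.5})$, where $s=n-k$ is the number of stragglers. We remove the exponential dependence on $s$. If the storage exceeds its lower bound by a factor $1+\varepsilon$, we achieve condition number $O(1/\varepsilon)$ for all $n$ and $s$. In particular, the optimal threshold can always be achieved with condition number $O(k)$. With no excess storage, we achieve $O(\sqrt n)$ for every fixed $s$. A converse shows that the first bound has the optimal order when $\varepsilon\ge 1/k$ and a constant fraction of the workers straggle, and that the second has the optimal order for every fixed $s$.

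**Index Terms:** Distributed computing, Straggler, Condition number, MDS array code, Operator scaling.

## I. Introduction

A distributed computation of $\mathbf A^T\mathbf B$ is held up by its slowest workers, the stragglers. Coded computation gives the workers linear combinations of blocks of $\mathbf A$ and $\mathbf B$, so that any $k$ responses determine the product. The master then solves a linear system that depends on which workers responded. Over the reals, all $\binom nk$ of these systems must be well conditioned.

Das, Ramamoorthy and Vaswani [1] approached this problem with convolutional codes. They allow slightly more storage than the minimum, cut the matrices into many blocks, and obtain a computable upper bound on the worst case condition number. Their bound gives no growth rate in $n$ or $s$. In this work we ask how small the condition number can be in the same model. Table I summarizes the answers.

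**Table I.** Worst case condition numbers for matrix-matrix multiplication with threshold $k=n-s$.

| Code | Storage overhead | Condition number |
|---|---|---|
| Polynomial [2] | $0$ | exponential in $k$ |
| Ortho-Poly [3] | $0$ | $O(n^{2s})$ |
| Rotation matrix [4] | $0$ | $O(n^{s+5.5})$ |
| Random convolutional [1] | $\varepsilon>0$ | computable bound, no rate |
| **Proposed (Section IV)** | $0$ | $O(\sqrt n)$ for fixed $s$; $O(1)$ for fixed $k$ |
| **Proposed (Section V)** | $\varepsilon>0$ | $O(1/\varepsilon)$ for all $n,s$ |
| **Lower bound (Section V)** | $\varepsilon\ge0$ | $\Omega\big(\sqrt{s/n}\,\min(k,1/\varepsilon)\big)$ |

Section II sets up the problem, and Section III reviews earlier work and states the main theorem. Section IV constructs codes without overhead. Section V treats small overhead and gives the converse. Section VI compares the bounds, and Section VII lists what remains open. The longer proofs are in the Appendix.

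## II. Problem Formulation

Let $k=k_Ak_B\ge2$ with $k_A\le k_B$, and let $n=k+s$ with $s\ge1$. The master cuts $\mathbf A$ into $k_Aq_A$ block-columns and $\mathbf B$ into $k_Bq_B$ block-columns. We call $q_A,q_B$ the *subpacketization*. Worker $i\in[n]=\{1,\dots,n\}$ is described by two matrices
$$U_i\in\mathbb R^{k_Aq_A\times \ell_A},\qquad H_i\in\mathbb R^{k_Bq_B\times \ell_B}.$$
Their columns specify the linear combinations of block-columns of $\mathbf A$ and $\mathbf B$ that the worker stores. It returns all pairwise products. The storage fractions are $\gamma_A=\ell_A/(k_Aq_A)$ and $\gamma_B=\ell_B/(k_Bq_B)$. Matrix-vector multiplication is the case $k_A=q_A=1$.

There are $d=kq_Aq_B$ unknown block products. The recovery matrix of a set $\mathcal I$ of workers is
$$G_{\mathcal I}=[\,G_i\,]_{i\in\mathcal I},\qquad G_i=U_i\otimes H_i .$$
We use the same subscript notation for other families of matrices. The condition number $\kappa(G_{\mathcal I})$ is the ratio of the largest singular value to the $d$-th largest, and
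$$\kappa_{worst}=\max_{|\mathcal I|=k}\kappa(G_{\mathcal I}).$$

A scheme has *overhead at most* $\varepsilon$ if $k\gamma_A\gamma_B\le1+\varepsilon$. If $\varepsilon<1/(k-1)$, then $k-1$ workers return fewer than $d$ products, so the threshold $k$ is optimal. Let $\kappa^\star(\varepsilon)$ be the infimum of $\kappa_{worst}$ over all schemes with overhead at most $\varepsilon$.

Throughout, $\|\cdot\|$ is the operator norm, and $C,c$ denote positive absolute constants that may change from line to line.

## III. Background, Related Work and Summary of Contributions

### A. Related Work

Polynomial codes [2] attain the optimal threshold, but their recovery matrices are real Vandermonde matrices. Fahim and Cadambe [3] used orthogonal polynomials to obtain $\kappa_{worst}=O(n^{2s})$. Ramamoorthy and Tang [4] evaluated polynomials at rotation matrices and obtained $O(n^{s+5.5})$, the best bound that we know of. Random Khatri-Rao codes [5] perform well in experiments. Theorem 2 of [1] bounds the condition number of a convolutional code through its generator matrix on the unit circle.

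Related questions arise in frame theory. Gaussian frames with extra redundancy remain well conditioned after erasures [6], [7]. The matrix-vector case of Theorem 1(a) below is a standard estimate of this type. The difficulty in the matrix-matrix case is that each $G_i$ must be a Kronecker product. Without extra redundancy, Balan and Wang [8] conjectured that every real $k\times(2k-1)$ matrix has an exponentially ill-conditioned square submatrix. Shmalo [9] found the exact exponential rate for Gaussian matrices.

### B. Summary of Contributions

**Theorem 1.** For all $k_A,k_B$ and $s$, the following hold.

**(a)** For $0<\varepsilon\le1$ we have $\kappa^\star(\varepsilon)\le C/\varepsilon$. If $n\le2^k$, this is achieved with $q_A,q_B\le(k/\varepsilon)^C$.

**(b)** We have $\kappa^\star(0)\le\min\{C_1(k),\,C_2(s)\sqrt k\}$, where $C_1$ depends only on $k$ and $C_2$ only on $s$.

**(c)** For $0\le\varepsilon\le1$,
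$$\kappa^\star(\varepsilon)\ \ge\ \frac1{10}\sqrt{\frac sn}\;\frac{k}{1+\varepsilon k}.$$

The schemes in (a) and (b) have $\gamma_A=1/k_A$, and they have $q_A=1$ when $k_A=1$. Combining the three parts gives the following.

**Corollary 1.**

1. If $s/n$ is bounded below, then $\kappa^\star(\varepsilon)=\Theta(1/\varepsilon)$ for $1/k\le\varepsilon\le1$. The best condition number among schemes with overhead less than $1/(k-1)$ is then $\Theta(k)$.
2. If $s$ is fixed, then $\kappa^\star(\varepsilon)=\Theta(\sqrt n)$ for $0\le\varepsilon\le1/k$.

## IV. Coding at the Storage Lower Bound

### A. Simple Illustrative Example

Take $k_A=1$ and $k=2$. Without subpacketization, two of the $n$ encoding vectors in $\mathbb R^2$ are nearly parallel, so $\kappa_{worst}$ grows with $n$. Now let $\Gamma_1,\dots,\Gamma_n$ be anticommuting symmetric orthogonal matrices, and put
$$G_i=\frac1{\sqrt2}\begin{bmatrix}I\\ \Gamma_i\end{bmatrix}.$$
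For $i\ne j$, the matrix $G_i^TG_j$ is $1/\sqrt2$ times an orthogonal matrix. Hence $\kappa_{worst}=1+\sqrt2$ for every $n$.

This is the classical construction of equi-isoclinic subspaces [10]. Its useful feature is that all pairs of workers look alike. We now obtain the same feature for every threshold.

### B. Proposed matrix-vector multiplication scheme

**Theorem 2.** For each $t\ge1$ there is $K_t<\infty$ with the following property. For every $n\ge t$ there are $q$ and matrices $R_1,\dots,R_n\in\mathbb R^{tq\times q}$ with orthonormal columns such that $\sigma_{\min}(R_{\mathcal I})\ge1/K_t$ whenever $|\mathcal I|=t$.

We call such a family a *$t$-regular code*. For $t=1$ we take $R_i=1$.

The construction uses a hypercube with phases on its edges, a variant of Parisi's magnetic hypercube [11]. For $x\in\{\pm1\}^n$ let
$$w_i(x)=\sum_{j<i}x_j-\sum_{j>i}x_j .$$
Define a $2^n\times2^{n-1}$ matrix $Q_i(z)$ with one column for each edge $\{x^+,x^-\}$ in direction $i$, where $x_i^\pm=\pm1$. That column is
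$$z^{w}e_{x^+}+z^{-w}e_{x^-},\qquad w=w_i(x^+)=w_i(x^-). \tag{1}$$
For $|z|=1$, all sets of workers of a given size look alike. As $z\to\infty$, each edge selects one endpoint. The next lemma shows that this selection is exactly balanced.

**Lemma 1.** If $n$ is even, then for every $x$ exactly $n/2$ of the numbers $x_iw_i(x)$ are positive, and the rest are negative.

*Proof.* Each $w_i$ is odd. Let $T_i=\sum_{j\le i}x_j-\sum_{j>i}x_j$, so that $T_i=w_i+x_i$ and $T_{i-1}=w_i-x_i$. Then
$$|T_i|-|T_{i-1}|=2\,\mathrm{sign}(x_iw_i).$$
The sum over $i$ vanishes because $T_n=-T_0$. ∎

Appendix A proves Theorem 2 by taking Kronecker products of the matrices (1).

### C. Proposed matrix-matrix multiplication scheme

Two consequences of Theorem 2 handle the Kronecker structure. Both are proved in Appendix B.

**Lemma 2.** Let $0\le a<k$. There is $K=K(a,k)$ such that, for every $n\ge k$, there are $D\ge 1$ and subspaces $W_1,\dots,W_n\subset\mathbb R^D$ of dimension $aD/k$ with the following property. For each $|\mathcal I|=k$ there is a matrix $T$ with $\|T\|,\|T^{-1}\|\le K$ such that the spaces $TW_i$, $i\in\mathcal I$, are coordinate subspaces, and each coordinate belongs to exactly $a$ of them.

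**Lemma 3.** Given $t$ and $K\ge 1$, there is $K'$ such that, for every $n$, there are real square matrices $y_1,\dots,y_n$ of norm at most $1$ with
$$\Big\|\Big(\sum_{i\in\mathcal I}N_i\otimes y_i\Big)^{-1}\Big\|\le K'$$
whenever $1\le|\mathcal I|\le t$ and the $N_i$ are square matrices of a common size with $\|N_i\|,\|N_i^{-1}\|\le K$.

**Proof of Theorem 1(b), fixed $k$.** Let $(U_i)$ be a $k_A$-regular code. Let the columns of $H_i$ be an orthonormal basis of $W_i$, from Lemma 2 with $a=k_A$. Then $\gamma_A=1/k_A$ and $\gamma_B=1/k_B$.

Fix $\mathcal I$ and write $TH_i=E_iM_i$. Here $E_i$ consists of coordinate vectors, and $M_i$ is square with singular values in $[1/K,K]$. Thus
$$(I\otimes T)\,G_{\mathcal I}=[\,U_i\otimes E_i\,]_{i\in\mathcal I}\ \mathrm{diag}(I\otimes M_i).$$
Up to permutations, the first factor on the right is block diagonal. Each block consists of exactly $k_A$ of the $U_i$. Hence $\sigma_{\min}(G_{\mathcal I})\ge1/(K^2K_{k_A})$, while $\|G_{\mathcal I}\|\le\sqrt k$. ∎

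**Proof of Theorem 1(b), fixed $s$.** We construct square matrices $X_{a,j}$ and $Y_{b,j}$ of norm at most $1$, for $a\in[k_A]$, $b\in[k_B]$ and $j\in[s]$. Let $P$ be the $k\times s$ block matrix with blocks
$$P_{(a,b),j}=X_{a,j}\otimes Y_{b,j}.$$
We will arrange that every square block submatrix of $P$ has an inverse of norm at most $M(s)$.

Add the block-columns of $P$ one at a time. Suppose that the property holds for the first $j-1$ of them, with constant $M\ge1$. Tensor the old matrices with identities, and set $X_{a,j}=I\otimes y_a$ and $Y_{b,j}=I\otimes y'_b$. The families $y,y'$ are chosen below.

Consider a set of rows $\mathcal R$ and columns $\mathcal J\cup\{j\}$, where $\mathcal J\subset[j-1]$ and $|\mathcal R|=|\mathcal J|+1\le s$. Fix $\rho_0\in\mathcal R$. The Schur complement of $P_{\mathcal R\setminus\rho_0,\mathcal J}$ is
$$\sum_{(a,b)\in\mathcal R}N_{(a,b)}\otimes y_a\otimes y'_b , \tag{2}$$
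where $(N_\rho)_{\rho\in\mathcal R}$ is the unique block row that annihilates the old matrix $P_{\mathcal R,\mathcal J}$ and has $N_{\rho_0}=I$. It satisfies $\|N_\rho\|\le sM$.

Normalizing at another index $\rho$ gives a block row $N'$, and uniqueness gives $N'=N'_{\rho_0}N$. Thus $N_\rho^{-1}=N'_{\rho_0}$ also has norm at most $sM$.

Choose $y'$ by Lemma 3 with $t=s$ and $K=sM$. For each $a$ that occurs in $\mathcal R$, the sum $\sum_bN_{(a,b)}\otimes y'_b$ and its inverse are then bounded in terms of $s$ and $M$. Choose $y$ by Lemma 3 with that bound, or take $y_1=1$ if $k_A=1$. Now (2) has a bounded inverse, and hence so does the whole submatrix. This completes the induction.

Give message worker $(a,b)$ the matrices $U=e_a\otimes I$ and $H=e_b\otimes I$. Give parity worker $j$ the stacked matrices $U=k_A^{-1/2}[X_{a,j}]_a$ and $H=k_B^{-1/2}[Y_{b,j}]_b$. The overhead is zero. If the message workers $\mathcal R$ are missing and the parity workers $\mathcal J$ respond, then up to permutations
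$$G_{\mathcal I}=\begin{bmatrix}I&k^{-1/2}P_{\mathcal R^c,\mathcal J}\\0&k^{-1/2}P_{\mathcal R,\mathcal J}\end{bmatrix}.$$
Therefore $\|G_{\mathcal I}\|\le\sqrt{1+s}$ and $\|G_{\mathcal I}^{-1}\|\le1+(1+\sqrt s)M(s)\sqrt k$. ∎

## V. Numerical Stability with Small Overhead

### A. Balanced encodings

Write $L=k_B$. For a Gaussian encoding of $\mathbf B$ to succeed with overhead $\varepsilon$, we need the encoding of $\mathbf A$ to form a tight frame on every set of $k$ workers, up to an error smaller than $\varepsilon$. Random subspaces are tight only up to about $L^{-1/2}$. The next result removes this error by a well-conditioned change of basis. The change of basis depends on $\mathcal I$, but it is used only in the analysis.

**Theorem 3.** There is an absolute constant $L_0$ such that the following holds for $L\ge L_0$, every $n$ and every $\delta>0$. There are $q$ and matrices $U_1,\dots,U_n\in\mathbb R^{k_Aq\times q}$ with orthonormal columns such that each $|\mathcal I|=k$ has a symmetric matrix $h$ with $\frac12I\preceq h\preceq2I$ and
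$$\Big\|\frac1L\sum_{i\in\mathcal I}V_iV_i^T-I\Big\|\le\delta,\qquad V_i=h^{1/2}U_i\,(U_i^ThU_i)^{-1/2}. \tag{3}$$
If $n\le2^k$, one can take $q\le Ck^2$. If $k_A=1$, one can take $q=1$.

The proof is in Appendix C. Condition (3) is an instance of operator scaling. The use of a spectral gap to control the scaling follows Kwok, Lau and Ramachandran [12]. Their bounds lose a logarithm of the dimension, which we avoid with an inequality of Haagerup type [13].

### B. Upper bounding $\kappa_{worst}$

We use the following result of Bandeira, Boedihardjo and van Handel [14, Theorem 2.10]. Let $Y=A_0+\sum_\alpha g_\alpha A_\alpha$ be a $D\times D$ self-adjoint matrix with independent standard Gaussians $g_\alpha$. Let $Y_{\rm free}=A_0\otimes1+\sum_\alpha A_\alpha\otimes s_\alpha$, where the $s_\alpha$ are free standard semicircular variables. Put $\sigma^2=\|\sum A_\alpha^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $Y$. Then, with probability at least $1-e^{-u^2}$, every eigenvalue of $Y$ is within
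$$C\big(\sqrt{v\sigma}\,(\log D)^{3/4}+vu\big) \tag{4}$$
of the spectrum of $Y_{\rm free}$.

**Proof of Theorem 1(a).** If $L<L_0$, then $k<L_0^2$, and part (b) applies. Only finitely many of these cases have $n\le2^k$. So assume $L\ge L_0$.

Let $m=\lceil1/\varepsilon\rceil$, and take $(U_i)$ from Theorem 3 with $\delta=1/(4m)$. Let the $H_i$ be independent $LmN\times(m+1)N$ matrices with independent centered Gaussian entries of variance $1/(LmN)$. Then $\gamma_A=1/k_A$ and $\gamma_B=(1+1/m)/k_B$.

Fix $\mathcal I$ and put $X=[V_i\otimes H_i]_{i\in\mathcal I}=\sum_\alpha g_\alpha B_\alpha$. Each $V_i$ has orthonormal columns, so (3) gives
$$\sum B_\alpha^TB_\alpha=I,\qquad \Big(1+\frac1{2m}\Big)I\preceq\sum B_\alpha B_\alpha^T\preceq\frac52I .$$

We bound $X_{\rm free}=\sum B_\alpha\otimes s_\alpha$ by the Fock space argument of [15]. Write $s_\alpha=c_\alpha+c_\alpha^*$, where the $c_\alpha$ are isometries with orthogonal ranges. The operator $\sum B_\alpha^T\otimes c_\alpha^*$ has norm $1$. The operator $\sum B_\alpha^T\otimes c_\alpha$ multiplies the length of every vector by a factor between $\sqrt{1+1/(2m)}$ and $\sqrt{5/2}$. The triangle inequality gives
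$$\|X_{\rm free}\|\le3,\qquad X_{\rm free}X_{\rm free}^*\succeq a^2,\qquad a=\frac1{5m}.$$

Now let
$$Y=\begin{bmatrix}aI&X\\X^T&0\end{bmatrix}.$$
For $0<\lambda<1.6a$, the Schur complement $a-\lambda+X_{\rm free}X_{\rm free}^*/\lambda$ is positive and invertible. Hence $Y_{\rm free}$ has no spectrum in $(0,1.6a)$. Also $\|Y_{\rm free}\|\le4$.

Here $\sigma^2\le5/2$ and $D\le3kqmN$. The $B_\alpha$ are orthogonal in the Frobenius inner product, so $v^2\le2q/N$. Take $u^2=1+k\log n$. For $N=\lceil(kqm\log(2n))^C\rceil$, the distance (4) is at most $a/10$. By a union bound, one choice of the $H_i$ achieves this for all $\mathcal I$.

For this choice, $\|X\|\le\|Y\|\le5$. Each of the $d$ singular values $\varsigma$ of $X$ gives an eigenvalue $\lambda\ge a$ of $Y$ with $\varsigma^2=\lambda(\lambda-a)$. The spectral gap forces $\lambda\ge1.5a$, so $\varsigma^2\ge\frac34a^2$. Finally,
$$G_{\mathcal I}=(h^{-1/2}\otimes I)\ X\ \mathrm{diag}\big((U_i^ThU_i)^{1/2}\otimes I\big),$$
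and both outer factors have condition number at most $2$. Hence $\kappa_{worst}\le120m\le240/\varepsilon$. If $n\le2^k$, then $q_A=q$ and $q_B=mN$ are at most $(k/\varepsilon)^C$. ∎

### C. Lower bounding $\kappa_{worst}$

Theorem 1(c) is proved in Appendix D. The proof adds a random worker to a random set of workers and compares the two resolvents, as in the barrier method of [16]. It does not use the Kronecker structure. It therefore applies to any linear scheme in which each worker returns at most $(1+\varepsilon)d/k$ combinations of the unknowns.

## VI. Comparisons

**Fixed $s$.** This is the regime emphasized in [1] and [4]. With the same storage and threshold as [4], Theorem 1(b) lowers the exponent of $n$ from $s+5.5$ to $1/2$. No scheme has a smaller exponent.

**Growing $s$.** The bounds of [3] and [4] are then superpolynomial. Theorem 1(a) gives $O(k)$ at overhead $1/k$, where the threshold is still optimal. More generally, it gives $O(n^j)$ at overhead $n^{-j}$.

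**Cost.** The rotation scheme of [4] has subpacketization $2$, and the all-ones code of [1] has a peeling decoder. Our schemes share neither advantage. The subpacketization in part (b) is exponential in $n$, and the constants $L_0$, $C_1$ and $C_2$ are large. The results determine what the model permits, and we make no claim about performance on small clusters.

## VII. Conclusions and Future Work

We have found the order of the optimal condition number in two regimes: a constant fraction of stragglers with overhead between $1/k$ and $1$, and a fixed number of stragglers with overhead at most $1/k$.

Two questions remain. First, we have not decided whether $\kappa^\star(0)$ is polynomial in $n$ when $k$ and $s$ both grow. Our constants $C_1$ and $C_2$ come from a nonvanishing argument and give no useful rate. An exponential lower bound for all such schemes would imply the conjecture of [8]. Second, when $s\to\infty$ and $s=o(n)$, parts (a) and (c) differ by a factor of order $\sqrt{n/s}$ at overhead $1/k$.

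## Appendix

### A. Proof of Theorem 2

For $\mathbf z=(z_1,\dots,z_r)$ put
$$R_i^{(n)}(\mathbf z)=Q_i(z_1)\otimes\dots\otimes Q_i(z_r).$$
This matrix has $2^r$ times as many rows as columns.

*Step 1: if all $|z_l|=1$ and $|\mathcal I|=t$, then $R^{(n)}_{\mathcal I}(\mathbf z)$ and $R^{(t)}_{[t]}(\mathbf z)$ have the same singular values, up to multiplicity.*

Group the rows and columns of $Q_{\mathcal I}(z)$ by the values $x_j$, $j\notin\mathcal I$. This makes the matrix block diagonal. Within one block, $w_i=w_i^{\mathcal I}+c_i$, where $w_i^{\mathcal I}$ is computed from the coordinates in $\mathcal I$ and $c_i$ is constant. Multiply row $x$ by $z^{-\sum_{j\in\mathcal I}c_jx_j}$. Each column then becomes a unimodular multiple of (1), with $w_i^{\mathcal I}$ in place of $w_i$.

So one unitary on the rows, and one on the columns of each worker, turn $(Q_i)_{i\in\mathcal I}$ into a direct sum of copies of the family for $n=t$. Taking Kronecker products proves the claim.

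*Step 2: for $t=2^r$, some unimodular $\mathbf z$ makes $R^{(t)}_{[t]}(\mathbf z)$ invertible.*

We use induction on $r$. The case $r=0$ is trivial. Take $z_2,\dots,z_r$ that work for $t/2$, and let $M_i=R_i^{(t)}(z_2,\dots,z_r)$. By Step 1, any $t/2$ of the $M_i$ form an invertible matrix.

The determinant of $[Q_i(z_1)\otimes M_i]_{i\in[t]}$ is a Laurent polynomial in $z_1$. Divide each column (1) by $z_1^{|w|}$ and let $z_1\to+\infty$. The column tends to $e_x$, where $x$ is the endpoint with $x_iw_i(x)>0$. The limiting matrix is therefore block diagonal up to permutations, with blocks
$$[\,M_i\,]_{i:\ x_iw_i(x)>0},\qquad x\in\{\pm1\}^t .$$
By Lemma 1, each block contains exactly $t/2$ of the $M_i$, so it is invertible. The Laurent polynomial is thus nonzero, and some point of the unit circle is not a root.

*Step 3: conclusion.*

Let $t=2^r$ and fix $\mathbf z$ from Step 2. The columns of $R_i^{(n)}(\mathbf z)$ are orthogonal and have length $2^{r/2}$. Normalize them, and replace complex entries by real $2\times2$ matrices. Step 1 gives a constant $K_t$ independent of $n$.

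For general $t$, choose a power of two $t'\ge t$ and a $t'$-regular code of length $n+t'-t$. Let $\Pi$ project onto the orthogonal complement of the ranges of its last $t'-t$ members. This complement has dimension $tq$. For $\mathcal I\subset[n]$ with $|\mathcal I|=t$, the matrix $\Pi R_{\mathcal I}$ is a diagonal block of a block triangular matrix whose inverse has norm at most $K_{t'}$. Hence $\sigma_{\min}(\Pi R_{\mathcal I})\ge1/K_{t'}$. Since $\|\Pi R_i\|\le1$, orthonormalizing the columns of each $\Pi R_i$ preserves this bound. ∎

### B. Proofs of Lemmas 2 and 3

**Lemma 2.** We use induction on $a$. For $a=0$ take $D=1$ and $W_i=0$. Otherwise, let $W_i'\subset\mathbb R^{D'}$ work for $(a-1,k-1)$, and let $(R_i)$ be a $k$-regular code. Put
$$W_i=\mathrm{range}(R_i)\otimes\mathbb R^{D'}+\mathbb R^{kq}\otimes W_i'\ \subset\ \mathbb R^{kq}\otimes\mathbb R^{D'}.$$
Its dimension is $qD'+(a-1)qD'=aqD'$, as required.

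The map $R_{\mathcal I}^{-1}\otimes I$ identifies the whole space with $\bigoplus_{j\in\mathcal I}\mathbb R^q\otimes\mathbb R^{D'}$. It takes $W_i$ to the direct sum of the entire $i$-th summand and the subspaces $\mathbb R^q\otimes W_i'$ of the other summands. On summand $j$, apply $I\otimes T'$, where $T'$ is given by the induction hypothesis for $\mathcal I\setminus\{j\}$. Each coordinate of that summand then belongs to the image of $W_j$ and to exactly $a-1$ other images. The norms of the resulting map and of its inverse are bounded in terms of $a$ and $k$. ∎

**Lemma 3.** We use induction on $t$, and may assume $n\ge t$. For $t=1$ take $y_i=1$. Otherwise, let $(y_i')$ work for $t-1$, and let $(R_i)$ be a $t$-regular code. Put
$$y_i=\tfrac12\big(R_iR_i^T\otimes I+\delta\,I\otimes y_i'\big),\qquad \delta=\frac1{2tK^2K_t^2}.$$
Then $2\sum N_i\otimes y_i=F+\delta F'$, where
$$F=\sum N_i\otimes R_iR_i^T\otimes I,\qquad F'=\sum N_i\otimes I\otimes y_i' .$$
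Split the middle tensor factor as $Z\oplus Z^\perp$ with $Z=\mathrm{range}(R_{\mathcal I})$. Both $F$ and $F'$ respect this splitting.

Up to reordering and identity factors, $F=R_{\mathcal I}\,\mathrm{diag}(N_i)\,R_{\mathcal I}^T$. So on the $Z$ part its singular values are at least $1/(KK_t^2)$. The norm of $\delta F'$ is at most half of this. On the $Z^\perp$ part, $F=0$. That part is nonzero only if $|\mathcal I|<t$, and then $F'$ has a bounded inverse by induction. ∎

### C. Proof of Theorem 3

If $k_A=1$, take $U_i=h=1$. So let $\theta=1/k_A\le1/2$, and put $\eta=L^{-1/3}$.

We work in a $C^*$-algebra with a faithful tracial state $\tau$, and write $\|x\|_2=\tau(x^*x)^{1/2}$. For projections $p_1,\dots,p_k$ of trace $\theta$, put
$$\bar p=\frac1L\sum p_i,\qquad \Lambda X=\frac1L\sum p_iXp_i .$$

**Lemma 4.** Suppose that $L$ exceeds a suitable absolute constant and that

- (H1) $\|\bar p-1\|\le\eta$;
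- (H2) $\|\Lambda X-\theta X\|_2\le\eta\|X\|_2$ whenever $\tau(X)=0$;
- (H3) $\|x\|\le L^4(D+1)^2\|x\|_2$ for every polynomial $x$ of degree at most $D$ in the $p_i$.

Then there is a norm limit $h$ of self-adjoint polynomials in the $p_i$ such that $\|h-1\|\le1/4$ and
$$\frac1L\sum_i(p_ihp_i)^{-1}=h^{-1}.$$
Here $(p_ihp_i)^{-1}$ is the inverse on the range of $p_i$.

*Proof.* Write $x\circ y=(xy+yx)/2$. For self-adjoint tuples $Y=(Y_i)$ with $Y_i=p_iY_ip_i$, define
$$|Y|_\infty=\max_i\|Y_i\|,\qquad |Y|_2^2=\frac1L\sum\|Y_i\|_2^2,\qquad \Psi Y=\frac1L\sum Y_i .$$
Also put $\Phi X=(p_iXp_i)_i$ and $p=(p_i)_i$. Then $\Lambda=\Psi\Phi$, and $\Psi$ is the adjoint of $\Phi$ for the $2$-norms. Since $\|\bar p\|\le2$, both maps have norm at most $2$, for the operator norms and for the $2$-norms.

Start from $h_0=1$ and $w_0=p$. At step $t$, define the errors
$$E_t=h_t\circ\Psi w_t-1,\qquad F_t=\Phi h_t\circ w_t-p,$$
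where tuples are multiplied componentwise. Set $h_{t+1}=h_t+X$ and $w_{t+1}=w_t+Y$, with
$$X=-\frac{E_t-\Psi F_t}{1-\theta},\qquad Y=-F_t-\Phi X .$$
Both $\tau(E_t)$ and $\tau(\Psi F_t)$ equal $\tau(h_t\Psi w_t)-1$, so $\tau(X)=0$. Expanding the products gives
$$\begin{aligned}
E_{t+1}&=(\theta-\Lambda)X+X\circ(\Psi w_{t+1}-1)+(h_t-1)\circ\Psi Y,\\
F_{t+1}&=\Phi X\circ(w_{t+1}-p)+\Phi(h_t-1)\circ Y .
\end{aligned}$$

Let
$$a_t=\|E_t\|+|F_t|_\infty,\qquad b_t=\|E_t\|_2+|F_t|_2,\qquad \rho_t=\eta+a_0+\dots+a_t .$$
Then $b_0\le a_0\le\eta$. The quantities $\|h_t-1\|$, $|w_{t+1}-p|_\infty$ and $\|\Psi w_{t+1}-1\|$ are at most $C\rho_t$. Use (H2) and $\|x\circ y\|_2\le\|x\|\|y\|_2$. As long as $\rho_t\le1$, we get
$$a_{t+1}\le C_0a_t,\qquad b_{t+1}\le C_0\rho_tb_t, \tag{5}$$
for an absolute constant $C_0$.

The degrees $D_t$ of $h_t$ and $w_t$ satisfy $D_0\le1$ and $D_{t+1}\le2D_t+4$. So $E_t$ and $F_t$ have degree less than $10\cdot2^t$. Each component of $F_t$ has $2$-norm at most $\sqrt L\,|F_t|_2$, so (H3) gives
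$$a_t\le100\,L^{9/2}4^tb_t. \tag{6}$$

Put $K=2+\sum_{u<14}C_0^u$. We show by induction that $\rho_t\le K\eta$, which is at most $1$ for large $L$. If this holds up to $t-1$, then (5) and (6) give, for $u\le t$,
$$a_u\le C_0^u\eta\qquad\text{and}\qquad a_u\le100\,L^{9/2}(4C_0K\eta)^u\,\eta .$$
Use the first bound for $u<14$ and the second for $u\ge14$. The latter terms sum to $O(L^{-1/6})\eta$, which is at most $\eta$ for large $L$. Hence $\rho_t\le K\eta$.

Thus $\sum a_t\le K\eta$. The iterates converge in norm to $h,w$, with $\|h-1\|\le1/4$ for large $L$, and the limiting errors vanish. The map $x\mapsto h\circ x$ is injective because $\|h-1\|<1$. So $h\circ\Psi w=1$ implies $\Psi w=h^{-1}$. The same argument on the range of $p_i$ gives $w_i=(p_ihp_i)^{-1}$. ∎

To check the hypotheses, put $u_i=p_i-\theta$. Then
$$\bar p-1=\frac1L\sum u_i,\qquad \Lambda X-\theta X=2\theta(\bar p-1)\circ X+\frac1L\sum u_iXu_i .$$
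So (H1) and (H2) hold for large $L$ once we know that
$$\Big\|\sum u_i\Big\|\le C\sqrt{L\log L},\qquad \Big\|\sum u_iXu_i\Big\|_2\le C\sqrt{L\log L}\,\|X\|_2\quad\text{if }\tau(X)=0. \tag{7}$$

We construct complex matrices $U_i$. Replacing complex entries by real $2\times2$ matrices preserves (3) and doubles $q$. With $p_i=U_iU_i^*$ we have
$$V_iV_i^*=h^{1/2}(p_ihp_i)^{-1}h^{1/2},$$
so the conclusion of Lemma 4 is (3) with $\delta=0$.

**The case $n\le2^k$.** Let $q=\lceil Ck^2\rceil$ and $d_A=k_Aq\le CL^5$. Let $p_1,\dots,p_n$ be independent Haar-unitary conjugates of a rank $q$ projection on $\mathbb C^{d_A}$. Let $\tau$ be the normalized trace. Then (H3) follows from $\|x\|\le\sqrt{d_A}\,\|x\|_2$.

Let $T_i$ be the compression of $X\mapsto u_iXu_i$ to the traceless matrices. We have
$$\mathbb Eu_i=0,\qquad \|u_i\|,\|T_i\|\le1,\qquad \mathbb Eu_i^2\preceq\theta,\qquad \mathbb ET_i^2\preceq\theta .$$
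The last bound follows from $\|T_iX\|_2\le\|u_iX\|_2$. By Schur's lemma $\mathbb ET_i$ is a scalar, and taking traces shows that it equals $-\theta(1-\theta)/(d_A^2-1)$.

The matrix Bernstein inequality [17] says that a sum of independent centered self-adjoint $D\times D$ matrices $Z_i$ with $\|Z_i\|\le2$ has expected norm at most
$$C\Big(\big\|\textstyle\sum\mathbb EZ_i^2\big\|^{1/2}\sqrt{\log D}+\log D\Big).$$
Since $k\theta=L$, both $\mathbb E\|\sum_{\mathcal I}u_i\|$ and $\mathbb E\|\sum_{\mathcal I}T_i\|$ are at most $C\sqrt{L\log L}$.

Both norms are $4\sqrt k$-Lipschitz functions of the $k$ unitaries in the Frobenius metric. A $\lambda$-Lipschitz function of independent Haar unitaries of size $d_A$ exceeds its mean by $y$ with probability at most $e^{-cd_Ay^2/\lambda^2}$ [18, Theorem 5.17]. For $y=\sqrt L$ this is $e^{-cq}$. There are at most $2^{k^2}$ sets $\mathcal I$, so one choice of the $p_i$ works for all of them.

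Finally, $u_i^2=(1-2\theta)u_i+\theta(1-\theta)$. For traceless $X$, the trace of $\sum u_iXu_i$ is therefore $(1-2\theta)\tau(X\sum u_i)$, which is bounded by the first estimate. This proves (7) for every $\mathcal I$, and Lemma 4 applies.

**The case of arbitrary $n$.** First let $p_1,\dots,p_k$ be free projections. Put $\omega=\sqrt{\theta(1-\theta)}$ and $\hat u_i=u_i/\omega$. The words in the $\hat u_i$ with no two equal adjacent indices form an orthonormal basis of $L^2(\tau)$.

Let $c_i$ prepend the letter $i$ to words that do not begin with $i$, and annihilate the other words. Then $e_i=c_ic_i^*$ projects onto the words that begin with $i$. Left multiplication is given by
$$\hat u_i=c_i+c_i^*+\beta e_i,\qquad \beta=(1-2\theta)/\omega\le\sqrt{k_A}.$$
The $c_i$ have orthogonal ranges. Hence $\|\sum u_i\|\le2\omega\sqrt k+1\le3\sqrt L$.

Let $S_iX=u_iXu_i$, a self-adjoint contraction on $L^2(\tau)$. It maps a nonempty word that does not begin with $i$ into the range of $e_i$. So for traceless $X$,
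$$\sum S_iX=\sum e_iS_iX+\sum S_ie_iX-\sum e_iS_ie_iX .$$
We have
$$\Big\|\sum e_iS_iX\Big\|_2^2\le\sum\|u_iX\|_2^2\le\Big\|\sum u_i^2\Big\|\,\|X\|_2^2\le CL\|X\|_2^2 .$$
The second operator is the adjoint of the first, and the third has norm at most $1$. This proves (7).

For (H3) we follow the proof of Haagerup's inequality [13]. Let $x$ be a combination of words of length $j$, and expand each letter as above. For $i\ne i'$, the products $c_i^*c_{i'}$, $c_i^*e_{i'}$, $e_ic_{i'}$ and $e_ie_{i'}$ vanish. Only $2j+1$ patterns survive: a string of $c$'s, then at most one $e$, then a string of $c^*$'s.

Apart from a possible factor $\beta$, each pattern contributes $\sum x_{\alpha\gamma}c_\alpha c_\gamma^*$. Here $\alpha$ and $\gamma$ run over words of fixed lengths, $c_\alpha$ is the corresponding product of the $c_i$, and $\sum|x_{\alpha\gamma}|^2=\|x\|_2^2$. The $c_\alpha$ are contractions with orthogonal ranges, and so are the $c_\gamma$. So this sum has norm at most $\|x\|_2$. Thus $\|x\|\le(2j+1)\sqrt{k_A}\,\|x\|_2$. Summing over $j\le D$ gives (H3).

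By Lemma 4, there is a self-adjoint polynomial $\tilde h$ in the free projections with $\|\tilde h-1\|<1/2$ and
$$\Big\|\frac1L\sum\tilde h^{1/2}(p_i\tilde hp_i)^{-1}\tilde h^{1/2}-1\Big\|<\delta .$$
Now take independent Haar-random rank $q$ projections on $\mathbb C^{k_Aq}$, and let $q\to\infty$. By the theorem of Collins and Male [19], the norm of each fixed polynomial in them converges almost surely to its norm in free projections. Inverses and square roots are uniform limits of polynomials on $[1/2,2]$, so both strict inequalities hold for large $q$. There are finitely many sets $\mathcal I$, so they hold for all of these sets at once. ∎

### D. Proof of Theorem 1(c)

Each $G_i$ is $d\times\ell$, with $d/\ell\ge k/(1+\varepsilon)\ge k-\varepsilon k$. Put $\Delta=2+\varepsilon k$. If $\Delta>k/4$, the claimed bound is less than $1$. So assume that $\Delta\le k/4$ and that $\kappa_{worst}$ is finite. Let $S=\sum_{i=1}^nG_iG_i^T$.

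*Step 1: fixing a large singular value.* Let $\xi$ be a unit top eigenvector of $S$. Let $\mathcal J$ consist of the $\lfloor k/2\rfloor$ workers with the largest $\|G_i^T\xi\|$. Every $\mathcal I\supset\mathcal J$ satisfies
$$\|G_{\mathcal I}\|^2\ge\frac{k}{3n}\|S\|. \tag{8}$$

Project the other $G_i$ onto the orthogonal complement of $\mathrm{range}(G_{\mathcal J})$, and call the results $G_i'$. With $k'=k-|\mathcal J|\ge k/2$, there are $k'+s$ of them. They lie in a space of dimension $d'$ with $d'/\ell\ge k'-\varepsilon k>0$. For a set $\mathcal K$ of these workers, put $S_{\mathcal K}=\sum_{i\in\mathcal K}G_i'G_i'^T$, so that $\|S_{\mathcal K}\|\le\|S\|$. Let
$$2z=\min_{|\mathcal K|=k'}\lambda_{\min}(S_{\mathcal K})>0 .$$
For a minimizing $\mathcal K$, we have $\sigma_d(G_{\mathcal J\cup\mathcal K})^2\le2z$.

*Step 2: bounding $z$.* For $|\mathcal T|=k'+1$ and $j\in\mathcal T$, put $M_j=G_j'^T(S_{\mathcal T\setminus j}-z)^{-1}G_j'\succeq0$. The Woodbury identity gives
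$$G_j'^T(S_{\mathcal T}-z)^{-1}G_j'=I-(I+M_j)^{-1}.$$
Taking traces and summing over $j$,
$$d'+z\,\mathrm{tr}(S_{\mathcal T}-z)^{-1}+\sum_{j\in\mathcal T}\mathrm{tr}(I+M_j)^{-1}=(k'+1)\ell. \tag{9}$$
The difference $(S_{\mathcal T\setminus j}-z)^{-1}-(S_{\mathcal T}-z)^{-1}$ is positive semidefinite, has rank at most $\ell$, and has norm at most $1/z$. Its trace is therefore at most $\ell/z$.

Choose $\mathcal T$ and $j\in\mathcal T$ uniformly at random, and set
$$g=\frac1\ell\,\mathbb E\,\mathrm{tr}(S_{\mathcal T\setminus j}-z)^{-1},\qquad \mu=\frac1\ell\,\mathbb E\,\mathrm{tr}\,M_j .$$
Given $\mathcal T\setminus j$, the index $j$ is uniform among $s$ workers, so $\mu\le g\|S\|/s$. Average (9) and apply Jensen's inequality to get
$$zg+\frac{k'+1}{1+\mu}\le k'+2-\frac{d'}\ell\le\Delta .$$
Since $\Delta\le k/4$, the second term gives $\mu\ge k/(4\Delta)$. The first term then gives
$$z\le\frac\Delta g\le\frac{\Delta\|S\|}{s\mu}\le\frac{4\Delta^2\|S\|}{sk}.$$
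Together with (8), this yields $\kappa_{worst}^2\ge k^2s/(24n\Delta^2)$. The theorem follows because $\Delta\le2(1+\varepsilon k)$. ∎
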